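\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\title{Homotopy actions that cannot be strictified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\CF}{\mathit{CF}}
\DeclareMathOperator{\VCyc}{VCyc}
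\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\begin{abstract}
We construct a finitely presented torsion-free group that is homotopy
transfer reducible over its cyclic subgroups and contains a sequence of
expanders. It follows that the homotopy actions used in proofs of the
Farrell-Jones Conjecture cannot in general be replaced by strict actions.
This answers a question of Bartels.
\end{abstract}

\maketitle

\section*{Introduction}

Bartels, L\"uck and Reich~\cite{BLR-cover,BLR} proved the $K$-theoretic
Farrell-Jones Conjecture~\cite{FJ} for hyperbolic groups by means of an action
on a compact contractible space that admits almost equivariant maps to
simplicial complexes of bounded dimension. For CAT(0)-groups Bartels and
L\"uck~\cite{BL-Borel,BL-flow} used large balls, on which the group acts only up
to homotopy. Wegner~\cite{Wegner} added higher coherences in order to reach
higher $K$-theory. The resulting condition is called homotopy transfer
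reducibility. It also implies the conjecture in $A$-theory~\cite{ELPUW} and for
localizing invariants~\cite{BKW}.

Thus there are two criteria, a strict one and one up to homotopy. They are
Theorems~A and~B in Bartels' survey~\cite[Sec.~3]{B-proofs}, where the second is
formulated for finitely presented groups. Bartels asks there whether the
assumptions of the second criterion, or Wegner's coherent version of them,
imply the assumptions of the first, perhaps through a limit that turns
homotopy actions into actions. A positive answer would show that homotopy
transfer reducibility over the virtually cyclic subgroups forces finite
asymptotic dimension, compare~\cite{GWY,NR}. We show that the answer is
negative. Definitions are given below.

\begin{theorem*}
There is a finitely presented torsion-free group $G$ with the following
properties.
\begin{enumerate}[\rm (a)]
\item $G$ is homotopy transfer reducible over the family of cyclic subgroups.
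\item There are a finite set $S \subseteq G$ and $\e > 0$ such that no
non-empty compact $G$-space admits an $(S,\e)$-equivariant map to $\Prob(V)$,
for any $G$-set $V$ with virtually cyclic isotropy groups.
\item A sequence of expanders embeds coarsely into $G$. In particular, $G$ is
not exact and has infinite asymptotic dimension.
\end{enumerate}
\end{theorem*}

\noindent
The proof is completed in Section~\ref{sec:fp}. By~(b) the strict criterion
fails for $G$ even if the space may depend on $\e$, and even if contractibility
and all bounds on dimensions are dropped. The theorem does not decide whether
CAT(0)-groups satisfy the strict criterion, and we do not claim that $G$ has a
finite classifying space.

\subsection*{Homotopy coherent actions}

All groups are countable and all maps of spaces are continuous. A
\emph{Euclidean retract} is a compact space that embeds as a retract into some
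$\IR^m$. For a $G$-set $V$ let $\Prob(V) \subseteq \ell^1(V)$ be the space of
probability measures, and let $\Delta^N(V)$ consist of those with at most $N+1$
atoms. All norms are $\ell^1$-norms. A map $f$ from a $G$-space $X$ to $\Prob(V)$
is \emph{$(S,\e)$-equivariant} if $\|f(sx) - sf(x)\| \leq \e$ for all $s \in S$,
$x \in X$.

A \emph{string of length $k \geq 0$} is a tuple $\bfg = (g_k,\dots,g_0)$ of
elements of $G$. Its \emph{product} is $g_k \cdots g_0$. A \emph{homotopy coherent
action}~\cite{Vogt,Wegner} of $G$ on $X$ assigns to every string a map
\begin{equation*}
 [0,1]^k \times X \to X, \qquad
 (t,x) \mapsto \Gamma(\bfg,t,x) = \Gamma(g_k,t_k,\dots,g_1,t_1,g_0,x),
\end{equation*}
subject to the following rules.
\begin{enumerate}[(H1)]
\item If $t_j = 0$, the value is
$\Gamma(g_k,\dots,g_j,\Gamma(g_{j-1},\dots,g_0,x))$.
\item If $t_j = 1$, then $g_j,t_j,g_{j-1}$ may be replaced by $g_jg_{j-1}$.
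\item For $k>0$, an entry $e$ at either end may be deleted together with the
adjacent parameter, and $t_{j+1},e,t_j$ may be replaced by $t_{j+1}t_j$.
\item $\Gamma(e,x) = x$.
\end{enumerate}
A strict action is an example, with $\Gamma(\bfg,t,x) = g_k \cdots g_0x$.

Let $P \subseteq G$ be a finite set containing $e$. A \emph{$(P,n)$-string} is a
string of length at most $n$ for which all products $g_j \cdots g_i$, $i \leq j$,
belong to $P$. The rules above lead from $(P,n)$-strings only to
$(P,n)$-strings.

\begin{definition}\label{def:reducible}
Let $\calf$ be a family of subgroups of $G$. We call $G$ \emph{$N$-reducible over
$\calf$} if for all $P$, $n$ and $\e>0$ there are a Euclidean retract $X$ with
$\dim X \leq N$, a homotopy coherent action $\Gamma$ on $X$, a $G$-set $V$ with
isotropy groups in $\calf$, and a map $f \colon X \to \Delta^N(V)$ such that
\begin{equation*}
 \| f(\Gamma(\bfg,t,x)) - g f(x) \| \leq \e
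\end{equation*}
for all $(P,n)$-strings $\bfg$ with product $g$, and all $t$ and $x$. We refer to
$(X,\Gamma,V,f)$ as \emph{data for $(P,n,\e)$}. If this holds for some $N$, then $G$
is \emph{homotopy transfer reducible over $\calf$}.
\end{definition}

\noindent
If no family is mentioned, we mean the family $\VCyc$ of virtually cyclic
subgroups. In this case Definition~\ref{def:reducible} is a restatement of the
assumption of~\cite[Thm.~2.12]{B-ICM}. A collection of groups is
\emph{uniformly reducible} if its members are $N$-reducible for a common $N$.

\subsection*{Inheritance}

The Farrell-Jones Conjecture passes to directed colimits~\cite{BEL} and
satisfies a transitivity principle~\cite[Thm.~A.10]{FJ}. In
Section~\ref{sec:inheritance} we prove that reducibility itself has both
properties, as long as the dimensions stay bounded. For hyperbolic groups of
geometric dimension two a uniform bound comes from the long thin covers
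of~\cite{B-coarse}. This applies to Osajda's version~\cite{Osajda} of Gromov's
groups containing expanders~\cite{Gromov}, and gives in
Section~\ref{sec:expanders} a finitely generated group $H$ with
properties~(a), (b) and~(c).

\subsection*{Finite presentations}

The homotopy actions of $H$ come from strict actions of groups approximating
$H$. This mechanism cannot produce a finitely presented example, since a
finitely presented group lifts to its approximations. Nor do we know whether
the group $Q \supseteq H$ provided by Higman's embedding theorem is reducible. We
use $Q$ only to single out a subgroup $L$ of a hyperbolic group $K$, by means of
the Rips construction. A variant of Higman's rope trick~\cite{Higman} then shows
that an amalgam $(K \times H) *_L K$ is finitely presented. This amalgam retracts
onto $K$, and the preimages of cyclic subgroups can be analyzed using trees of
cylinders.

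\section{Inheritance properties}\label{sec:inheritance}

In this section homotopy coherent actions are built by induction on the length
of strings. By Lemma~\ref{lem:extend}, the only task in the induction step is to
extend, for each string without entries $e$, a given map on
$\dd[0,1]^k \times X$ to $[0,1]^k \times X$.

\begin{lemma}\label{lem:pullback}
Let $\pi \colon G \to Q$ be a homomorphism and let $Q$ be $N$-reducible. Then $G$
is $N$-reducible over the family of subgroups with virtually cyclic image. In
particular, subgroups of $N$-reducible groups are $N$-reducible.
\end{lemma}

\begin{proof}
Restrict data for $(\pi(P),n,\e)$ along $\pi$.
\end{proof}

\begin{proposition}\label{prop:colimit}
A directed colimit of $N$-reducible groups is $N$-reducible. The structure maps
need not be injective.
\end{proposition}

\begin{proof}
Let $G$ be the colimit of the $G_i$ and let $(P,n,\e)$ be given. As $P$ is finite,
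there are an index $i$ and a lift $\sigma \colon P \to G_i$ with $\sigma(e)=e$ and
$\sigma(gh) = \sigma(g)\sigma(h)$ whenever $g,h,gh \in P$. Choose data
$(X,\Gamma_i,V,f)$ for $(\sigma(P),n,\e)$. For $(P,n)$-strings set
\begin{equation*}
 \Gamma(g_k,t_k,\dots,g_0,x) := \Gamma_i(\sigma(g_k),t_k,\dots,\sigma(g_0),x).
\end{equation*}
This is compatible with (H1)--(H4). For all other strings the extensions
required in Lemma~\ref{lem:extend} exist because $X$ is an absolute retract.

The isotropy groups of $V' := G \times_{G_i} V$ are conjugates of images of
isotropy groups of $V$, so they are virtually cyclic. Pushing measures forward
gives a $G_i$-equivariant $1$-Lipschitz map $\Delta^N(V) \to \Delta^N(V')$. Its
composition with $f$ satisfies the required estimate.
\end{proof}

\begin{theorem}\label{thm:transitivity}
Suppose that $G$ is $N$-reducible over $\calf$ and that every group in $\calf$ is
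$M$-reducible. Then $G$ is $(N + (N+1)M)$-reducible.
\end{theorem}

\begin{proof}
Let $(P,n,\e)$ be given. Pick $\eta>0$ with $8\eta \leq \e$ and
$(N+1)(n+3)\eta \leq 1/2$, and set $\theta_k := (k+3)\eta$. Choose data
$(X,\Gamma,V,f)$ for $(P,n,\eta)$ over $\calf$. Write $f_u(x)$ for the mass of $f(x)$
at $u \in V$, and put $\lambda_u := (f_u - \eta)_+$. Since $f(X)$ is compact in
$\ell^1(V)$, the set $V_0 := \{ u \mid \lambda_u \neq 0 \}$ is finite.

Pick a point $v$ in each orbit that meets $V_0$. For $u \in Gv$ pick $a_u \in G$
with $a_uv = u$ and set $c(g,u) := a_{gu}^{-1} g a_u \in G_v$. Then $c(e,u) = e$ and
$c(gh,u) = c(g,hu)c(h,u)$. A string $\bfg$ in $G$ determines a string $c(\bfg,u)$ in
$G_v$, with entries $c(g_j,g_{j-1}\cdots g_0u)$. Let
\begin{equation*}
 P_v := \{ c(g,u) \mid g \in P,\ u \in V_0 \cap Gv \},
\end{equation*}
and choose data $(X^v,\Gamma^v,V^v,f^v)$ for $G_v$ and $(P_v,n,\eta)$. For $u \in Gv$ we
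also denote these data by $X^u,\Gamma^u,V^u,f^u$. Embed the finitely many $X^v$
into some $\IR^m$, with retractions $r_u \colon \IR^m \to X^u$.

\smallskip
\emph{The space.} Define
\begin{equation*}
 X' := \big\{ (x,(y_u)_{u \in V_0}) \in X \times (\IR^m)^{V_0} \;\big|\;
 y_u \in \lambda_u(x) \cdot X^u \text{ for all } u \big\}.
\end{equation*}
This is an image of $X \times \prod_u X^u$ and therefore compact. We obtain a
retraction $r$ of $X \times (\IR^m)^{V_0}$ onto $X'$ by keeping $x$ and replacing $y_u$
with $\lambda_u(x) r_u(y_u/\lambda_u(x))$, or with $0$ if $\lambda_u(x) = 0$. It is
continuous because the $X^u$ are bounded. Thus $X'$ is a Euclidean retract.

For $x' = (x,(y_u)) \in X'$ with $\lambda_u(x) > 0$ set
$z_u(x') := y_u/\lambda_u(x) \in X^u$. The part of $X'$ on which
$\{u \mid \lambda_u(x) > 0\}$ equals a given set $J$ is $\sigma$-compact and embeds into
$X \times \prod_{u \in J} X^u$. It is empty if $|J| > N+1$. The countable sum theorem
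gives $\dim X' \leq N + (N+1)M$.

\smallskip
\emph{The homotopy action.} We construct a homotopy coherent action $\Gamma'$ on
$X'$ such that the first coordinate of $\Gamma'(\bfg,t,x')$ is $\Gamma(\bfg,t,x)$, and
such that for all $(P,n)$-strings $\bfg$ of length $k$ with product $g$
\begin{equation}\label{eq:carrier}
 z_{gu}\big(\Gamma'(\bfg,t,x')\big) = \Gamma^u\big(c(\bfg,u),t,z_u(x')\big)
 \quad\text{whenever } f_u(x) \geq \theta_k .
\end{equation}
Both sides are defined, since $f_{gu}(\Gamma(\bfg,t,x)) \geq \theta_k - \eta > \eta$. The
same inequality for the strings $(g_j,\dots,g_0)$ shows that $g_j\cdots g_0u \in V_0$
for all $j$. Hence $c(\bfg,u)$ is a $(P_v,n)$-string in this situation.

Suppose that $\Gamma'$ has been constructed for strings of length less than $k$.
The values forced by (H1)--(H4) in length $k$ have the correct first coordinate.
They also satisfy~\eqref{eq:carrier}. For (H4) this is clear. For (H2) and (H3) it
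follows from $\theta_k \geq \theta_{k-1}$, the identities for $c$, and the same rules for
$\Gamma^u$. In (H1) the string splits into two shorter strings. Let $h$ be the product
of the one that is applied first. Then~\eqref{eq:carrier} applies to this string
and $u$. At the resulting point $f_{hu}$ is at least $\theta_k - \eta = \theta_{k-1}$, so
\eqref{eq:carrier} applies to the other string and $hu$. Now use (H1) for $\Gamma^u$.

Let $\bfg$ be a string of length $k$ without entries $e$, with product $g$, and let
$w \in V_0$. The coordinate $y_w$ of $\Gamma'(\bfg,-,-)$ is prescribed on
$\dd[0,1]^k \times X'$. If $\bfg$ is a $(P,n)$-string, then~\eqref{eq:carrier} also
prescribes it on the closed set where $f_{g^{-1}w}(x) \geq \theta_k$. We have just seen
that the two prescriptions agree on the intersection. Extend each $y_w$ to a map
$[0,1]^k \times X' \to \IR^m$ by Tietze's theorem, use $\Gamma(\bfg,t,x)$ as first
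coordinate, and compose with $r$. The retraction acts on each $y_w$ separately and
does not change prescribed values. This completes the induction.

\smallskip
\emph{The map.} The $G$-set $V' := \coprod_v G \times_{G_v} V^v$ has virtually cyclic
isotropy groups. Put $\mu_u := (f_u - \theta_n)_+$ and
\begin{equation*}
 F(x') := \sum_{u \in V_0} \mu_u(x) \cdot a_u f^u(z_u(x')) \in \ell^1(V'),
\end{equation*}
where terms with $\mu_u(x)=0$ are omitted. The map $F$ is continuous, $F(x')$ has at
most $(N+1)(M+1)$ atoms, and $\|F(x')\| \geq 1 - (N+1)\theta_n \geq 1/2$.

Let $\bfg$ be a $(P,n)$-string with product $g$, and let $x'' := \Gamma'(\bfg,t,x')$ have
first coordinate $\bar x$. Then $\sum_u |\mu_{gu}(\bar x) - \mu_u(x)| \leq \eta$. If
$\mu_u(x)>0$, then by~\eqref{eq:carrier} the measure $a_{gu}f^u(z_{gu}(x''))$ is within
$\eta$ of
\begin{equation*}
 a_{gu}\, c(g,u) f^u(z_u(x')) = g\, a_u f^u(z_u(x')).
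\end{equation*}
Thus $\|F(x'') - gF(x')\| \leq 2\eta$. For non-zero vectors in a normed space we have
\begin{equation}\label{eq:normalize}
 \big\| a/\|a\| - b/\|b\| \big\| \leq 2\|a-b\|/\|a\|.
\end{equation}
Therefore $(X',\Gamma',V',F/\|F\|)$ are data for $(P,n,\e)$.
\end{proof}

\begin{corollary}\label{cor:extension}
Let $\pi \colon G \to Q$ be a homomorphism. If $Q$ is $N$-reducible and the preimages
of all virtually cyclic subgroups are $M$-reducible, then $G$ is
$(N+(N+1)M)$-reducible.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:pullback} and Theorem~\ref{thm:transitivity}.
\end{proof}

Virtually cyclic groups are $0$-reducible. The fundamental group of the Klein
bottle is a CAT(0)-group, so it is $M_0$-reducible for some $M_0$
by~\cite{BL-flow,Wegner}, see~\cite[Ex.~2.14]{B-ICM}. Hence so is its subgroup $\IZ^2$.

\begin{corollary}\label{cor:central}
Let $A$ be torsion-free and let $a \in A$ be central. If $A/\langle a \rangle$ is
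$N$-reducible, then $A$ is $(N+(N+1)M_0)$-reducible.
\end{corollary}

\begin{proof}
The preimage of a virtually cyclic subgroup is torsion-free and virtually
$\IZ^d$ with $d \leq 2$. Such a group embeds into the fundamental group of the Klein
bottle.
\end{proof}

\section{Uniform bounds}\label{sec:uniform}

\subsection*{Hyperbolic groups}

\begin{proposition}\label{prop:hyperbolic}
The following groups form a uniformly reducible collection: all finitely
generated virtually free groups, and all hyperbolic groups that have a finite
classifying space of dimension at most two.
\end{proposition}

Each of these groups is reducible by~\cite{BLR-cover,BM}. The point is that the
bound does not depend on the hyperbolicity constant, on the number of
generators or on the orders of finite subgroups. We use the following result.

\begin{theorem}[{Bartels~\cite[Thm.~1.1]{B-coarse}}]\label{thm:covers}
Let $\Lambda$ be a finitely generated group with a word metric, let $Z$ be a
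separable metrizable $\Lambda$-space, and let $\CF \subseteq \Lambda \times Z$ be closed,
invariant and finite dimensional. Set $\Lambda(z) := \{ v \mid (v,z) \in \CF\}$. Assume
that $z$ has virtually cyclic isotropy whenever $\Lambda(z) \neq \emptyset$. Assume also
that there are $D$ and $R$ such that for $\alpha \geq R$ and $z \in Z$ a ball of radius
$2\alpha$ contains at most $D$ points of $\Lambda(z)$ with pairwise distances $>\alpha$.

Then there is $N_0$, depending only on $\dim \CF$ and $D$, with the following
property. For every $\beta>0$ there is an invariant open cover $\calw$ of $\CF$ whose
members have virtually cyclic stabilizers, such that no point lies in more than
$N_0+1$ members, and such that for each $(v,z) \in \CF$ some member contains
$(B_\beta(v) \times \{z\}) \cap \CF$.
\end{theorem}

The next proof uses the coarse flow space and the pull-back construction
of~\cite{B-coarse}. We include it in order to keep track of the constants. For the
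passage from covers to maps compare~\cite[Prop.~4.5]{GWY}.

\begin{lemma}\label{lem:boundary}
There is $N_0$ with the following property. Let $\Lambda$ be an infinite hyperbolic
group with $\dim \dd\Lambda \leq 1$, let $P \subseteq \Lambda$ be finite and let $\e>0$. Then
there are a $\Lambda$-set $\calw$ with virtually cyclic isotropy groups and a
$(P,\e)$-equivariant map $\dd\Lambda \to \Delta^{N_0}(\calw)$ whose image lies in a finite
subcomplex.
\end{lemma}

\begin{proof}
Fix a Cayley graph and $\delta$ such that all geodesic triangles and bigons,
including ideal ones, are $\delta$-slim. Let $Z := (\Lambda \cup \dd\Lambda) \times \dd\Lambda$. Let
$\CF$ consist of all $(v,\zeta,\xi)$ such that $\zeta \neq \xi$ and $v$ lies on a geodesic from
$\zeta$ to $\xi$. This set is closed by the Arzel\`a-Ascoli theorem, and $\dim \CF \leq 2$.
Pairs $\zeta \neq \xi$ have virtually cyclic isotropy. Each $\Lambda(z)$ lies within $\delta$ of
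one geodesic. Six points of $\Lambda(z)$ in a $2\alpha$-ball with pairwise distances
$>\alpha$ would therefore give $5(\alpha-2\delta) < 4\alpha + 2\delta$. So we can take $D=5$ and
$R = 12\delta$, and Theorem~\ref{thm:covers} provides a number $N_0$ that does not depend
on $\Lambda$.

Let $\alpha>0$ and let $\calw$ be the cover for $\beta := \alpha+2\delta$. For $\tau \in \IN$ and
$(g,\xi) \in \Lambda \times \dd\Lambda$ consider the non-empty finite set
\begin{equation*}
 L_\tau(g,\xi) := \{ (v,g,\xi) \in \CF \mid d(g,v) = \tau \}.
\end{equation*}
For $W \in \calw$ let $W^\tau := \{(g,\xi) \mid L_\tau(g,\xi) \subseteq W\}$. This set is open,
because $W$ is open in $\CF$, $\CF$ is closed and spheres in $\Lambda$ are finite. We have
$(hW)^\tau = hW^\tau$, and each $(g,\xi)$ belongs to $W^\tau$ for at most $N_0+1$ members $W$.

We claim that there is $\tau$ such that every set $B_\alpha(g) \times \{\xi\}$ is contained in
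some $W^\tau$. Otherwise there is a counterexample $(g_\tau,\xi_\tau)$ for each $\tau$. After
translating we may assume $(e,g_\tau,\xi_\tau) \in L_\tau(g_\tau,\xi_\tau)$. Along a subsequence
these triples converge to some $(e,\zeta,\xi) \in \CF$ with $\zeta \in \dd\Lambda$. Choose $W$
containing $(B_\beta(e) \times \{(\zeta,\xi)\}) \cap \CF$. By assumption there are
$h_\tau \in B_\alpha(g_\tau)$ and $(w_\tau,h_\tau,\xi_\tau) \in L_\tau(h_\tau,\xi_\tau) \setminus W$. For
$\tau > \alpha+\delta$ the point $w_\tau$ is within $\delta$ of a point $p$ on a ray from $g_\tau$
through $e$ to $\xi_\tau$. Then $|d(g_\tau,p) - \tau| \leq \alpha+\delta$, and so $d(e,w_\tau) \leq \beta$.
Along a further subsequence $w_\tau = w$ is constant. As $h_\tau \to \zeta$, the triples
$(w,h_\tau,\xi_\tau)$ converge to $(w,\zeta,\xi)$. This point lies in $\CF$, hence in $W$. Since $W$
is open this is a contradiction, and the claim follows.

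Fix such a $\tau$. As $\dd\Lambda$ is compact, there are maps $\psi_W \colon \dd\Lambda \to [0,1]$,
almost all zero, such that $\max_W \psi_W = 1$ and such that $\psi_W(\xi)>0$ implies
$B_\alpha(e) \times \{\xi\} \subseteq W^\tau$. Define $\phi \colon \dd\Lambda \to \ell^1(\calw)$ by
\begin{equation*}
 \phi_W(\xi) := \max_{g \in \Lambda} \big( \psi_{g^{-1}W}(g^{-1}\xi) - |g|/\alpha \big)_+ .
\end{equation*}
Almost all $\phi_W$ are zero, and $\|\phi(\xi)\| \geq 1$. If $\phi_W(\xi)>0$, then
$(e,\xi) \in W^\tau$. Thus $\phi(\xi)$ has at most $N_0+1$ atoms. Substituting $sg$ for $g$ shows
$|\phi_{sW}(s\xi) - \phi_W(\xi)| \leq |s|/\alpha$. By~\eqref{eq:normalize} the map $\phi/\|\phi\|$
commutes with $s$ up to $4(N_0+1)|s|/\alpha$. It remains to take $\alpha$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyperbolic}]
Let $\Lambda$ be an infinite group from the collection. If $\Lambda$ is virtually free, let
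$Y$ be a tree with a proper cocompact $\Lambda$-action. Otherwise let $Y$ be the universal
cover of a finite simplicial classifying space of dimension two. Then
$\dim \dd\Lambda \leq 1$, and $\overline Y := Y \cup \dd\Lambda$ is a Euclidean retract of dimension at
most two on which $\Lambda$ acts. This is classical for trees. In the second case it
follows from~\cite[Thm.~1.2, Cor.~1.4]{BM} and~\cite[Lem.~1.4]{Bestvina}.

Let $P$ and $\e$ be given. The map from Lemma~\ref{lem:boundary} takes values in a
finite complex. So it extends to a map $\phi \colon O \to \Delta^{N_0}(\calw)$ on an open
neighborhood $O$ of $\dd\Lambda$. After shrinking $O$ we have
$\|\phi(sy) - s\phi(y)\| \leq 2\e$ whenever $s \in P$ and $y,sy \in O$. Choose
$b \colon \overline Y \to [0,1]$ with support in $O$, equal to $1$ near $\dd\Lambda$, and with
$|b(sy) - b(y)| \leq \e$ for $s \in P$. A function of the distance to a base point
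$y_0 \in Y$ with small slope will do, because $|d(y_0,sy) - d(y_0,y)| \leq d(y_0,sy_0)$.
Barycentric coordinates give an equivariant map $\iota \colon Y \to \Delta^2(Y^{(0)})$. Now
\begin{equation*}
 (1-b)\,\iota + b\,\phi \colon \overline Y \to \Delta^{N_0+3}(Y^{(0)} \amalg \calw)
\end{equation*}
is $(P,4\e)$-equivariant. Thus $\Lambda$ is $(N_0+3)$-reducible.
\end{proof}

\subsection*{Actions on trees}

We call an action without inversions on a countable simplicial tree
\emph{$5$-acylindrical} if no element other than $e$ fixes a segment of length $5$
pointwise. The following is a special case of a theorem of Knopf~\cite{Knopf}, see
also~\cite[Ex.~2.8]{B-ICM}.

\begin{theorem}[Knopf]\label{thm:knopf}
Let $A$ act $5$-acylindrically on a tree. Let $\calf$ be the family of subgroups that
are virtually cyclic or fix a vertex. Then there are a number $N$ and an action of
$A$ on a Euclidean retract $X$ such that for all finite $S \subseteq A$ and $\e>0$ there is
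an $(S,\e)$-equivariant map $X \to \Delta^N(V)$, where $V$ has isotropy groups in $\calf$.
\end{theorem}

\begin{corollary}\label{cor:trees}
Let $(A_j)$ be a countable collection of groups, where $A_j$ acts $5$-acylindrically
on a tree $T_j$. If the collection of all vertex stabilizers of all these actions is
uniformly reducible, then so is $(A_j)$.
\end{corollary}

\begin{proof}
Connect one vertex of each quotient graph of groups $A_j \backslash T_j$ by an edge to a
common new vertex. Give the new vertex and the new edges the trivial group. The
fundamental group of the result is the free product $A$ of the $A_j$. A segment in
its Bass-Serre tree contains a lift of a new edge or lies in a translate of some
$T_j$, so the action is $5$-acylindrical. By Theorems~\ref{thm:knopf}
and~\ref{thm:transitivity} the group $A$ is $N$-reducible for some $N$. Hence so are its
subgroups $A_j$.
\end{proof}

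\section{A finitely generated example}\label{sec:expanders}

Throughout this section and the next we fix a group $H$ with a finite symmetric
generating set $S$ and the following properties:
\begin{itemize}
\item the Cayley graph of $(H,S)$ contains a sequence of expanders $(\Theta_n)$ as
isometrically embedded subgraphs;
\item $H$ is recursively presented;
\item $H$ is the colimit of a sequence $H_1 \to H_2 \to \cdots$ of hyperbolic groups that
have finite classifying spaces of dimension at most two.
\end{itemize}
Osajda~\cite{Osajda} constructs a group with the first two properties from a
graphical $C'(1/6)$-labelling of the $\Theta_n$. Let $H_i$ be the group defined by the
first $i$ labelled graphs. By graphical small cancellation theory~\cite{Gruber},
$H_i$ is hyperbolic and has a finite aspherical presentation. This gives the third
property.

\begin{lemma}\label{lem:H}
The group $H$ is torsion-free and homotopy transfer reducible. Every finitely
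generated subgroup of $H$ with non-trivial center is cyclic.
\end{lemma}

\begin{proof}
The $H_i$ are torsion-free, hence so is $H$. Reducibility follows from
Propositions~\ref{prop:hyperbolic} and~\ref{prop:colimit}. Suppose that $z \neq e$
commutes with $b_1,\dots,b_m$. These finitely many relations hold for lifts to some
$H_i$. Centralizers of non-trivial elements in torsion-free hyperbolic groups are
cyclic. So the $b_j$ generate a cyclic group.
\end{proof}

We need two standard consequences of expansion. First, there is $\kappa>0$ such that
every function $\mu$ from the vertex set of $\Theta_n$ to an $\ell^1$-space satisfies
\begin{equation}\label{eq:poincare}
 \frac{1}{|\Theta_n|^2} \sum_{g,h \in \Theta_n} \|\mu(g) - \mu(h)\| \;\leq\;
 \kappa \max_{g,h \text{ adjacent}} \|\mu(g) - \mu(h)\| .
\end{equation}
(Apply the Cheeger inequality to the level sets of each coordinate and sum.)
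Second, for every $c>0$ there is $r$ such that any two subsets of $\Theta_n$ with at least
$c|\Theta_n|$ elements each are at distance at most $r$.

\begin{proposition}\label{prop:no-action}
Let $\e := 1/(2\kappa)$. Let $X$ be a non-empty compact $H$-space and let $V$ be an $H$-set
with virtually cyclic isotropy groups. Then there is no $(S,\e)$-equivariant map
$f \colon X \to \Prob(V)$.
\end{proposition}

\begin{proof}
Assume that $f$ exists. By compactness there is a finite set $V_0 \subseteq V$ that has
mass $>3/4$ for every $f(x)$. Fix $x_0 \in X$ and set $\mu(h) := hf(h^{-1}x_0)$. Then
$\|\mu(hs) - \mu(h)\| \leq \e$ for $s \in S$, and $hV_0$ has mass $>3/4$ for $\mu(h)$.

By~\eqref{eq:poincare} there is $g \in \Theta_n$ such that $\|\mu(g) - \mu(h)\| \leq 1$ for at
least half of all $h \in \Theta_n$. For these $h$ the sets $gV_0$ and $hV_0$ intersect. So there
are $u,v \in V_0$ for which $E_n := \{ h \in \Theta_n \mid hu = gv \}$ has at least
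$|\Theta_n|/(2|V_0|^2)$ elements. Passing to a subsequence, we may assume that $u$ does not
depend on $n$. The set $E_n$ lies in a left coset of the isotropy group $H_u$. As
$|E_n| \to \infty$ and $H$ is torsion-free, $H_u = \langle z \rangle$ is infinite cyclic.

Write the elements of $E_n$ as $h_n z^i$ and order them by the exponent $i$. By
expansion, the first and the last quarter of $E_n$ are at distance at most $r$, where
$r$ does not depend on $n$. Hence $|z^{i_n}| \leq r$ for a sequence $i_n \to \infty$. This
contradicts the finiteness of balls in $H$.
\end{proof}

\section{A finitely presented example}\label{sec:fp}

By Higman's theorem~\cite{Higman} the group $H$ is a subgroup of a finitely
presented group $Q$. The Rips construction~\cite{Rips} provides an extension
\begin{equation*}
 1 \to R \to K \xrightarrow{\;p\;} Q \to 1
\end{equation*}
in which $R$ is finitely generated and $K$ is a torsion-free hyperbolic group with a
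finite two-dimensional classifying space. Let $L := p^{-1}(H)$. Let $K'$ be a second
copy of $K$, and write $k' \in K'$ for the copy of $k \in K$. We define
\begin{equation*}
 G := (K \times H) *_L K',
\end{equation*}
where $(l,p(l))$ is identified with $l'$ for $l \in L$. As an amalgam of torsion-free
groups, $G$ is torsion-free.

\begin{theorem}\label{thm:main}
The group $G$ is finitely presented and homotopy transfer reducible.
\end{theorem}

\noindent
This implies the theorem from the introduction. Indeed, all virtually cyclic
subgroups of $G$ are cyclic, which gives~(a). Since $H \leq G$, part~(b) follows from
Proposition~\ref{prop:no-action}. Part~(c) holds because the inclusion of a finitely
generated subgroup is a coarse embedding.

\begin{lemma}\label{lem:fp}
The group $G$ is finitely presented.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n$ generate $H$, choose preimages $x_i \in K$, and let $r_1,\dots,r_m$
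generate $R$. The $x_i$ and $r_j$ together generate $L$. Let $F$ be the free group on the
$y_i$, and let $\widetilde G$ be the quotient of $(K \times F) * K'$ by the relations
\begin{equation*}
 x_i' = x_iy_i, \qquad r_j' = r_j .
\end{equation*}
Then $\widetilde G$ is finitely presented, and $G$ is obtained from it by imposing the
relations of $H$ on the $y_i$. But these already hold in $\widetilde G$. Indeed, if $w(y) = e$
in $H$, then $w(x) = u(r)$ in $K$ for some word $u$. In $\widetilde G$ we get
\begin{equation*}
 w(x)w(y) = w(x') = u(r') = u(r) = w(x). \qedhere
\end{equation*}
\end{proof}

\subsection*{Preimages of cyclic subgroups}

Let $\rho \colon G \to K$ be given by $\rho(k,h) = k$ and $\rho(k') = k$. Let $T$ be the Bass-Serre
tree of the amalgam. Then $\rho$ is injective on the stabilizer of each edge. In $G$ the
two copies $R \times \{e\}$ and $R'$ of $R$ are identified, and we write $R$ for this subgroup.
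It is normal in both factors, hence in $G$. Since it fixes an edge, it acts trivially
on $T$. The restriction of $\rho$ to $R$ is the inclusion into $K$.

For a cyclic subgroup $C \leq K$ set $G_C := \rho^{-1}(C)$. The edge stabilizers for the action
of $G_C$ on $T$ are cyclic. Each vertex stabilizer is conjugate in $G$ to $C_1 \times H$ or to
$C_1'$, for a conjugate $C_1$ of $C$ in $K$.

\begin{lemma}\label{lem:products}
The groups $D \times H$ with $D$ finite or infinite cyclic are uniformly reducible.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:extension} to the projection onto $H$. The preimage of a
cyclic subgroup is virtually cyclic or isomorphic to $\IZ^2$.
\end{proof}

\begin{lemma}\label{lem:meets-R}
The groups $G_C$ with $C \cap R \neq \{e\}$ are uniformly reducible.
\end{lemma}

\begin{proof}
Let $a \in G$ generate $G_C \cap R \cong C \cap R$. For $g \in G_C$ the elements $a$ and $gag^{-1}$ of
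$R$ have the same image under $\rho$. So $a$ is central in $G_C$. The quotient
$G_C/\langle a\rangle$ acts on $T$. An edge stabilizer of this action is a quotient of a cyclic
group by $\langle a\rangle$, so it is finite. It also embeds into $L/R \cong H$, so it is trivial.
The vertex stabilizers are of the form $D \times H$ or $D$, with $D$ finite cyclic. There
are only countably many $C$. By Lemma~\ref{lem:products} and
Corollary~\ref{cor:trees} the groups $G_C/\langle a \rangle$ are uniformly reducible. Now
apply Corollary~\ref{cor:central}.
\end{proof}

\subsection*{Cylinders}

We turn to the case $C \cap R = \{e\}$ and abbreviate $A := G_C$. The action of $A$ on $T$
need not be acylindrical. We pass to the tree of cylinders of Guirardel and
Levitt~\cite{GL}.

Call two edges $\sigma$, $\tau$ of $T$ equivalent if $\sigma = \tau$ or
$A_\sigma \cap A_\tau \neq \{e\}$. This relation is transitive, because edge stabilizers are
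trivial or infinite cyclic. An element that fixes two edges fixes all edges between
them. So each equivalence class forms a subtree, called a \emph{cylinder}. Let $T_c$
be the bipartite graph whose vertices are the vertices of $T$ and the cylinders, with
an edge from $v$ to $Y$ if $v \in Y$. Since the cylinders are subtrees that partition the
edges of $T$, the graph $T_c$ is a tree.

\begin{lemma}\label{lem:acylindrical}
The action of $A$ on $T_c$ is $5$-acylindrical.
\end{lemma}

\begin{proof}
A segment of length $5$ contains consecutive vertices $v_0,Y_1,v_1,Y_2,v_2$, where the
$Y_i$ are cylinders. An element that fixes these fixes the non-degenerate segments
$[v_0,v_1] \subseteq Y_1$ and $[v_1,v_2] \subseteq Y_2$ of $T$. So it fixes two inequivalent edges
and is trivial.
\end{proof}

\begin{lemma}\label{lem:cylinder}
The stabilizers $A_Y$, for all $C$ with $C \cap R = \{e\}$ and all cylinders $Y$, are
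uniformly reducible.
\end{lemma}

\begin{proof}
Let $\sigma$ be an edge of $Y$. If $A_\sigma$ is trivial, then $Y = \sigma$ and $A_Y$ is trivial. So
assume that $A_\sigma$ is infinite. We show that each finite subset $E \subseteq A_Y$ lies in a
subgroup $B \leq A_Y$ with a central element $a$ such that $B/\langle a\rangle$ is finitely
generated and virtually free. By Proposition~\ref{prop:hyperbolic} and
Corollary~\ref{cor:central} all such groups $B$ are uniformly reducible. The lemma
then follows from Lemma~\ref{lem:pullback} and Proposition~\ref{prop:colimit}.

Let $Y_0 \subseteq Y$ be a finite subtree that contains $\sigma$ and all $s\sigma$, $s \in E$. The
stabilizers of its edges are pairwise commensurable infinite cyclic groups. So some
$a \in A \setminus \{e\}$ fixes $Y_0$ pointwise. For $s \in E$ both $a$ and $sas^{-1}$ fix $s\sigma$, and they
have the same image in the abelian group $C$. As $\rho$ is injective on edge
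stabilizers, they are equal. Thus $a$ is central in $B := \langle E,a \rangle$, and it fixes
$Y' := B \cdot Y_0$ pointwise. The graph $Y'$ is connected, because $sY_0$ meets $Y_0$ for each
generator $s$ of $B$.

The group $B$ is finitely generated and acts cocompactly on the tree $Y'$ with cyclic
edge stabilizers. Therefore the vertex stabilizers $B_v$ are finitely generated. We
claim that they embed into $\IZ^2$. This is clear for vertices belonging to the factor
$K'$. For any other vertex $v$ pick an edge of $Y'$ at $v$. After conjugating in $G$, the
stabilizers in $G$ of $v$ and of this edge are $K \times H$ and $\{(l,p(l)) \mid l \in L\}$. Then
$B_v \leq C_1 \times H$ for a conjugate $C_1$ of $C$, and $a = (l,p(l))$ with $e \neq l \in C_1$. Since $R$
is normal in $K$ we have $C_1 \cap R = \{e\}$, and so $p(l) \neq e$. The projection of $B_v$ to $H$ is
thus a finitely generated group with non-trivial center. By Lemma~\ref{lem:H} it is
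cyclic, which proves the claim.

It follows that $B/\langle a\rangle$ is the fundamental group of a finite graph of virtually
cyclic groups with finite edge groups. Such a group is virtually free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finite presentability is Lemma~\ref{lem:fp}. If $C \cap R = \{e\}$, then $G_C$ acts
$5$-acylindrically on its tree of cylinders by Lemma~\ref{lem:acylindrical}. The
vertex stabilizers of all these actions are uniformly reducible by
Lemmas~\ref{lem:products} and~\ref{lem:cylinder}. By Corollary~\ref{cor:trees} these
groups $G_C$ are uniformly reducible. Together with Lemma~\ref{lem:meets-R} this shows
that the preimages under $\rho$ of all cyclic subgroups of $K$ are uniformly reducible.
The group $K$ is torsion-free, so it has no other virtually cyclic subgroups, and it
is reducible by Proposition~\ref{prop:hyperbolic}. Corollary~\ref{cor:extension}
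applied to $\rho$ finishes the proof.
\end{proof}

\begin{remark}
The only properties of $H$ used in this section are its recursive presentation and
those listed in Lemma~\ref{lem:H}. So every finitely generated group with these
properties embeds into a finitely presented torsion-free homotopy transfer
reducible group.
\end{remark}

\appendix

\section{Extending homotopy coherent actions}

The following lemma expresses the cell structure of Vogt's resolution of a
group~\cite{Vogt}. We include the short verification.

\begin{lemma}\label{lem:extend}
Suppose that $\Gamma$ is defined and satisfies {\rm (H1)--(H4)} for all strings of length
less than $k$. Let $\bfg$ be a string of length $k$. If $\bfg$ has an entry $e$, then the
rules determine a well-defined map on $[0,1]^k \times X$. Otherwise they determine a
well-defined map on $\dd[0,1]^k \times X$. For any choice of extensions of the latter maps
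to $[0,1]^k \times X$, the rules hold for all strings of length at most $k$.
\end{lemma}

\begin{proof}
For $k=0$ there is nothing to check. For $k>0$ each rule defines, in terms of shorter
strings, a continuous map on a face of the cube or on the whole cube. We must show
that two rules agree where both apply. If they concern separate parts of the
string, then they can be applied one after the other in either order, with the same
result. The same is true if one of them is (H1) and the other is (H1) or (H2).

Three overlaps remain. Two adjacent parameters equal to $1$ are handled by
associativity in $G$. Two adjacent entries $e$ are handled by associativity in $[0,1]$;
at an end of the string both orders delete both entries. Finally, let an entry $e$ be
adjacent to a parameter $t_j \in \{0,1\}$. If $t_j=1$, then (H2) and (H3) give the same
expression. If $t_j=0$, then (H1) moves the entry $e$ to the end of a shorter string,
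where (H3) or (H4) removes it. The result agrees with that of (H3), followed by (H1)
if the entry was an interior one.
\end{proof}

\end{document}
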